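\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assm}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The scaling limit of the Sinkhorn algorithm]{The scaling limit of the Sinkhorn algorithm: optimal rate, diffusion limit, and convergence without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deb, Kim, Pal and Schiebinger showed that after $t/\ep$ steps of the Sinkhorn algorithm with regularization $\ep$, the free marginal lies within $2$-Wasserstein distance $O(\sqrt\ep)$ of the Sinkhorn flow, provided that the parabolic Monge--Amp\`ere equation has a regular solution. Under the same hypotheses we improve the bound to $O(\ep)$, show that this is optimal, and prove their conjecture that the Sinkhorn Markov chain converges to the Sinkhorn diffusion. For smooth data on the torus the rate is uniform in time. We then prove convergence with no assumption on the equation. For arbitrary compactly supported marginals and any continuous initial potential, the iterates converge in total variation, outside a countable set of times, to a weak Sinkhorn flow. The same holds for strongly log-concave marginals with bounded log-Hessians, and for general marginals from a warm start.
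\end{abstract}

\maketitle

\section{Introduction}

Let $\mu,\nu$ be probability measures on $\R^d$ with finite second moments. The Sinkhorn algorithm approximates the coupling $\pi$ of $\mu$ and $\nu$ that minimizes $\frac12\int|x-y|^2d\pi+\ep\KL{\pi}{\mu\otimes\nu}$ by fitting the two marginals in turn. In terms of
\begin{equation}\label{eq:UV}
\begin{split}
\cV[u](y)&=\ep\log\int e^{(\ip xy-u(x))/\ep}\mu(dx),\\
\cU[v](x)&=\ep\log\int e^{(\ip xy-v(y))/\ep}\nu(dy),
\end{split}
\end{equation}
it is the iteration $u^\ep_{k+1}=\cS[u_k^\ep]$ with $\cS=\cU\circ\cV$. The coupling
\[
\gamma[u]=e^{(\ip xy-u(x)-\cV[u](y))/\ep}\,\mu\otimes\nu
\]
has second marginal $\nu$. Its first marginal is
\[
\rho[u]=e^{\ell[u]}\mu,\qquad \ell[u]:=(\cS[u]-u)/\ep .
\]
We study $\rho_k^\ep=\rho[u_k^\ep]$ as $\ep\to0$ and $k\ep\to t$.

Suppose that $\mu=e^{-f}$ and $\nu=e^{-g}$. In the smooth compact setting, Berman \cite{Ber} proved that the potentials $u_k^\ep$ stay within $O(\ep)$ of the solution of the parabolic Monge--Amp\`ere equation (PMA)
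\begin{equation}\label{eq:pma}
\partial_tu_t=\ell_t:=f-g(\nabla u_t)+\log\det\nabla^2u_t .
\end{equation}
Deb, Kim, Pal and Schiebinger \cite{DKPS} introduced the \emph{Sinkhorn flow} $\rho_t=e^{\ell_t}\mu=(\nabla u_t^*)_\#\nu$ and identified it as a mirror gradient flow of relative entropy. This is a continuum counterpart of L\'eger's description \cite{Leg} of the algorithm. Their main result \cite[Theorem 4.4]{DKPS} states that if \eqref{eq:pma} has a uniformly convex solution with bounded derivatives up to order four, then
\begin{equation}\label{eq:old}
\max_{k\ep\le T}\W_2(\rho_k^\ep,\rho_{k\ep})\le C_T\sqrt\ep .
\end{equation}
They also conjectured that a Markov chain embedded in the algorithm converges to a diffusion with marginals $\rho_t$.

Two recent papers are close to ours. Capdeville, Kim and Pal \cite{CKP} prove a diffusion limit for a time-homogeneous variant of that chain, in which the Sinkhorn coupling is replaced by an explicit Gaussian approximation. They record the original question as a conjecture. Wang \cite{Wan} treats finitely supported marginals, for which he obtains an explicit piecewise linear limit of the potentials and a rate $\widetilde O(\ep)$, with constants depending on the finite problem. The continuous-time dynamics of \cite{KHK} keeps $\ep$ fixed and is a different object.

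\subsection{Notation}
We identify absolutely continuous measures with their densities. Let $L[u](y,dx)$ and $K[u](x,dy)$ be the two conditional laws of $\gamma[u]$. We write $v_k^\ep,\gamma_k^\ep,\ell_k^\ep,L_k^\ep,K_k^\ep$ for $\cV,\gamma,\ell,L,K$ evaluated at $u_k^\ep$. Depending on the place in \cite{DKPS}, the index of $\rho_k^\ep$ may differ by one from ours, which affects none of the results.

We use four elementary facts. First, $\cU$ and $\cV$ reverse order and are $1$-Lipschitz for the uniform norm. Second,
\begin{equation}\label{eq:tilt}
\cV[u+\ep a]=\cV[u]+\ep\log L[u]e^{-a},\qquad L[u+\ep a](y,dx)=\frac{e^{-a(x)}L[u](y,dx)}{L[u]e^{-a}(y)} .
\end{equation}
Third, $K_k^\ep$ and $L_{k+1}^\ep$ are the conditional laws of $e^{(\ip xy-u^\ep_{k+1}-v_k^\ep)/\ep}\mu\otimes\nu$, whose marginals are $\mu$ and $\eta_k^\ep:=e^{(v^\ep_{k+1}-v^\ep_k)/\ep}\nu$. Hence (compare the Gibbs loops of \cite{ADM})
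\begin{equation}\label{eq:loop}
\rho_k^\ep K_k^\ep=\nu,\qquad \nu L^\ep_{k+1}=\rho^\ep_{k+1},\qquad \mu K_k^\ep=\eta_k^\ep,\qquad \eta_k^\ep L^\ep_{k+1}=\mu .
\end{equation}
Fourth, if $\nu=e^{-g}$, then differentiation and integration by parts give
\begin{equation}\label{eq:ibp}
\nabla\cV[u](y)=\int x\,L[u](y,dx),\qquad x=\int(\nabla\cV[u]+\ep\nabla g)(y)\,K[u](x,dy).
\end{equation}
We use \eqref{eq:ibp} only when the kernels have Gaussian tails and the integrands grow at most linearly.

\subsection{Informal description of main results}

\begin{thm}[Optimal rate (Informal)]
Under the hypotheses of \eqref{eq:old},
\[
\max_{k\ep\le T}\W_2(\rho_k^\ep,\rho_{k\ep})\le C_T\,\ep ,
\]
and the order $\ep$ cannot be improved at any positive time. For smooth data on the torus, $\|\log(\rho_k^\ep/\rho_{k\ep})\|_\infty\le C\ep$ for all $k\geq0$.
\end{thm}

The precise statements are Theorems \ref{thm:rate} and \ref{thm:torus} and Proposition \ref{prop:sharp}. The proof of \eqref{eq:old} compares $\gamma_k^\ep$ with the Monge coupling. It cannot give more, because $\gamma_k^\ep$ has width $\sqrt\ep$. We estimate instead the relative entropy between $\gamma[u_{k\ep}]$ and $\gamma^\ep_k$. Closeness of the potentials shows only that it is bounded. An exact descent inequality shows that it is $O(\ep)$.

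\begin{thm}[Diffusion limit (Informal)]
Under the same hypotheses, the Sinkhorn Markov chain, run with time step $\ep$, converges in law on path space to the Sinkhorn diffusion.
\end{thm}

See Theorem \ref{thm:chain}. The regularity hypothesis behind these two results is restrictive. It excludes atoms, vanishing densities and Gaussian tails. Convergence itself does not need it.

\begin{thm}[Convergence without regularity (Informal)]
Let $\mu,\nu$ be any compactly supported probability measures, and start from any continuous potential. For all but countably many $t$, the marginal $\rho^\ep_{\lfloor t/\ep\rfloor}$ converges in total variation to a weak Sinkhorn flow $\rho_t$. If $\nu$ has a density, then $\sup_{k\ge1}\W_2(\rho_k^\ep,\rho_{k\ep})\to0$.
\end{thm}

The precise statement, Theorem \ref{thm:general}, also covers two classes of marginals with unbounded support. One of them contains the hypotheses of \cite{DKPS}. The other consists of strongly log-concave marginals with bounded log-Hessians. For these we obtain, for the weak flow, the curvature bound left open in \cite[Remark 2.4]{DKPS}. We prove no rate in Theorem \ref{thm:general}, and we do not know whether convergence holds for unbounded supports outside these two classes.

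\subsection{Torus setting}\label{sec:torus}
On the torus, $f$, $g$ and $u_t-|x|^2/2$ are $\mathbb Z^d$-periodic, and $\mu,\nu$ give mass one to the unit cube. The integrals in \eqref{eq:UV} still run over $\R^d$, which amounts to using the heat kernel of the torus as Gibbs kernel. Periodic functions are integrated over the unit cube, and pairs $(x,y)$ are taken modulo a common integer translation. With these conventions Sections \ref{sec:rate} and \ref{sec:chain} apply unchanged. Their hypotheses then hold whenever $f,g\in C^{2,\alpha}$, $u_0\in C^{4,\alpha}$ and $\nabla^2u_0\succ0$, with constants independent of $T$. See \cite[Theorem 1.2 and Appendix B]{Ber}, which builds on \cite{KSW}.

\subsection{Organization}
Section \ref{sec:rate} proves the rate, and Section \ref{sec:chain} the diffusion limit and the lower bound. Section \ref{sec:general} constructs the flow without regularity. The technical lemmas are proved in Section \ref{sec:tech}.

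\section{The optimal rate of convergence}\label{sec:rate}

\begin{assm}\label{asn}
The functions $f,g$ are $C^2$ with bounded first and second derivatives. On $[0,T]$ the PMA \eqref{eq:pma} has a solution that is $C^1$ in $t$ and $C^4$ in $x$, with $\nabla^3u_t$ and $\nabla^4u_t$ uniformly bounded and $AI\preceq\nabla^2u_t\preceq BI$ for some $A,B>0$. The algorithm starts at $u_0^\ep=u_0$.
\end{assm}

This is implied by \cite[Assumption 2.1]{DKPS}. The bounds on spatial derivatives of $u_t$ there must be read as applying to orders two to four, since a uniformly convex function has unbounded gradient.

In this section and the next, $\ep$ is small. The constants $C,c>0$ do not depend on $\ep$, $k$ or the point, and may change from line to line.

\begin{thm}\label{thm:rate}
Under Assumption \ref{asn},
\[
\max_{k\ep\le T}\W_2(\rho_k^\ep,\rho_{k\ep})\le C\ep,\qquad \ep\sum_{k\ep\le T}\KL{\rho_k^\ep}{\rho_{k\ep}}\le C\ep^2 .
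\]
\end{thm}

We first set up some notation. Put $\Sigma_t=(\nabla^2u_t)^{-1}$. By \eqref{eq:pma}, $\nabla\ell_t$ and $\nabla^2\ell_t$ are bounded. Integrating in time, we see that $\nabla u_t$ and $\nabla^2u_t$ are Lipschitz in $t$, uniformly in $x$. Hence so is $\ell_t$. Also, $\Sigma_t$ and $\log\rho_t=\ell_t-f$ are Lipschitz in $x$.

As in \cite{DKPS}, we use the surrogate coupling $\xi_t=\gamma[u_t]$. Let $\bar\rho_t=\rho[u_t]$ and $L_t=L[u_t]$. In the coordinates $p=\nabla u_t^*(y)$ and $z=x-p$, the measure $\xi_t$ has density $q_t(p,z)=\rho_t(p)\pi_t(p,z)$. Here $\pi_t(p,\cdot)$ is the probability density
\begin{equation}\label{eq:pi}
\pi_t(p,z)\propto\exp\Big(-\frac{u_t(p+z)-u_t(p)-\ip{\nabla u_t(p)}{z}}{\ep}-f(p+z)\Big).
\end{equation}
Let $N_\Sigma$ be the centered Gaussian density with covariance $\Sigma$, and let $G(z)=\ep^{-d/2}e^{-c|z|^2/\ep}$. The following Laplace estimates are of the kind used in \cite{Ber,DKPS}.

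\begin{lmm}\label{lem:laplace}
Uniformly in all variables:
\begin{enumerate}[(i)]
\item $\ell[u_t]=\ell_t+O(\ep)$, and $\ell[u_t]=(u_{t+\ep}-u_t)/\ep+O(\ep)$ if $t+\ep\le T$;
\item $\pi_t(p,z)=N_{\ep\Sigma_t(p)}(z)+O(\sqrt\ep\,G(z))$, and $\pi_t(p,z)\ge c\ep^{-d/2}$ for $|z|\le2\sqrt\ep$;
\item $q_t(x-sz,z)=\rho_t(x)\big[N_{\ep\Sigma_t(x)}(z)+O(\sqrt\ep\,G(z))\big]$ for $0\le s\le1$.
\end{enumerate}
\end{lmm}

For bounded $a$ define, using \eqref{eq:tilt},
\[
\cH_t(a):=\KL{\xi_t}{\gamma[u_t+\ep a]}=\int\big(L_ta+\log L_te^{-a}\big)\,d\nu .
\]
The next lemma says that this functional varies slowly in time. It requires no smoothness of $a$.

\begin{lmm}\label{lem:time}
For each $M$ there is $C$ such that $\cH_{t+\ep}(a)\le(1+C\ep)\cH_t(a)$ whenever $\|a\|_\infty\le M$ and $t+\ep\le T$.
\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $t=k\ep$ and $a_k=(u_k^\ep-u_t)/\ep$.

\emph{Step (a): bounded densities.} This step is the argument of \cite{Ber,DKPS}. Since $\cS$ is $1$-Lipschitz, Lemma \ref{lem:laplace}(i) gives $\|a_{k+1}\|_\infty\le\|a_k\|_\infty+C\ep$. So $\|a_k\|_\infty\le C$. By \eqref{eq:tilt} and Lemma \ref{lem:laplace}(i), the functions
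\[
\theta_k=\frac{d\gamma_k^\ep}{d\xi_t},\qquad \delta_k=\log\frac{\rho_k^\ep}{\bar\rho_t},\qquad e_k=\log\frac{\rho_k^\ep}{\rho_t}=\delta_k+O(\ep)
\]
satisfy $|\log\theta_k|+|\delta_k|+|e_k|\le C$. When $|\log(dP/dQ)|\le C$, the four quantities $\KL PQ$, $\KL QP$, $\|dP/dQ-1\|^2_{L^2(Q)}$ and $\|\log(dP/dQ)\|^2_{L^2(Q)}$ are comparable. We use this freely.

\emph{Step (b): the entropy inequality.} By \eqref{eq:tilt} and Jensen's inequality, for bounded $h$,
\begin{align*}
\cH_t(a_k+h)-\cH_t(a_k)&=\int h\,d\bar\rho_t+\int\log(L_k^\ep e^{-h})\,d\nu\\
&\le\int h\,d\bar\rho_t+\log\int e^{-h}d\rho_k^\ep .
\end{align*}
Take $h=a_{k+1}-a_k$. By Lemma \ref{lem:laplace}(i), $h=\delta_k+\ep R$ with $\|R\|_\infty\le C$. Since $e^{-\delta_k}\rho_k^\ep=\bar\rho_t$, the right side equals
\[
-\KL{\bar\rho_t}{\rho_k^\ep}+\ep\int R\,d\bar\rho_t+\log\int e^{-\ep R}d\bar\rho_t\le-\KL{\bar\rho_t}{\rho_k^\ep}+C\ep^2 .
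\]
The terms of first order in $\ep R$ have cancelled. Let $D_k=\cH_{k\ep}(a_k)$. Lemma \ref{lem:time} now gives
\[
D_{k+1}\le(1+C\ep)D_k-\KL{\bar\rho_t}{\rho_k^\ep}+C\ep^2,\qquad D_0=0 .
\]
Hence $D_k\le C\ep$ and $\sum_k\KL{\bar\rho_{k\ep}}{\rho_k^\ep}\le C\ep$. For the last index in the sum we used $\KL{\bar\rho_t}{\rho_k^\ep}\le D_k$. By Step (a),
\begin{equation}\label{eq:key}
\max_{k\ep\le T}\|\theta_k-1\|^2_{L^2(\xi_{k\ep})}\le C\ep,\qquad\sum_{k\ep\le T}\|e_k\|^2_{L^2(\rho_{k\ep})}\le C\ep .
\end{equation}
The second estimate is the entropy bound of the theorem.

\emph{Step (c): from entropy to transport.} Talagrand's inequality \cite{OV} states that $\W_2^2(P,Q)\le\frac2\kappa\KL PQ$ if $-\nabla^2\log Q\succeq\kappa I$. By \eqref{eq:pi} it applies to $Q=L_t(y,\cdot)$ with $\kappa=A/(2\ep)$. Therefore
\[
\W_2^2(\rho_k^\ep,\bar\rho_t)\le\int\W_2^2\big(L_k^\ep(y,\cdot),L_t(y,\cdot)\big)\,\nu(dy)\le C\ep\,\KL{\gamma_k^\ep}{\xi_t}\le C\ep^2 .
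\]
It remains to compare $\bar\rho_t$ with $\rho_t$. They are the laws of $p+z$ and $p$ under $q_t$, so
\[
\bar\rho_t-\rho_t=-\operatorname{div}J,\qquad J(x)=\int_0^1\!\!\int z\,q_t(x-sz,z)\,dz\,ds .
\]
The Gaussian term in Lemma \ref{lem:laplace}(iii) is even in $z$, so $|J|\le C\ep\rho_t$. The segment from $\rho_t$ to $\bar\rho_t$ solves the continuity equation with flux $J$, and its densities are at least $\rho_t/2$. The Benamou--Brenier bound \cite[Theorem 8.3.1]{AGS} gives $\W_2^2(\bar\rho_t,\rho_t)\le2\int|J|^2/\rho_t\le C\ep^2$.
\end{proof}

For smooth periodic data, Strang's method of correctors \cite{Str} gives the same rate in a stronger norm and for all time.

\begin{thm}\label{thm:torus}
On the torus, let $f,g,u_0$ be $C^\infty$, and let Assumption \ref{asn} hold with constants independent of $T$ (see Section \ref{sec:torus}). Then
\[
\sup_{k\ge0}\Big(\big\|\log(\rho_k^\ep/\rho_{k\ep})\big\|_\infty+\W_2(\rho_k^\ep,\rho_{k\ep})\Big)\le C\ep .
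\]
\end{thm}

\begin{proof}
We use the Schauder estimates and the Harnack inequality for linear uniformly parabolic equations \cite{Lie}. Applied to the differentiated PMA, the former bound all space-time derivatives of positive order of $u_t-|x|^2/2$, uniformly in $t$. Let
\[
\mathcal L_t=\operatorname{tr}(\Sigma_t\nabla^2)-\ip{\nabla g(\nabla u_t)}{\nabla}
\]
be the linearization of \eqref{eq:pma}. By Harnack's inequality, a periodic solution of $\partial_th=\mathcal L_th$ loses a fixed fraction of its oscillation in each unit of time. This has two consequences.

First, $\ell_t$ solves this equation, and it vanishes somewhere because $\int e^{\ell_t}d\mu=1$. So $\|\ell_t\|_\infty\le Ce^{-ct}$. Second, let $R$ be periodic and bounded with all its derivatives. By Duhamel's formula, the solution of $\partial_t\beta=\mathcal L_t\beta+R$, $\beta_0=0$, has bounded oscillation in $x$. By the Schauder estimates, all its derivatives of positive order are bounded.

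Continue the Taylor expansion in the proof of Lemma \ref{lem:laplace} up to a remainder of order $s^6$. The odd orders integrate to zero, and we get
\[
\ell[q]=E_0[q]+\ep E_1[q]+\ep^2E_2[q]+O(\ep^3).
\]
Here $E_0[u_t]=\ell_t$, and each $E_j[q](x)$ is a smooth function of $x$ and of finitely many derivatives of positive order of $q$ at $x$. The error is uniform when $\nabla^2q\succeq AI/2$ and $q-|x|^2/2$ is periodic and bounded in $C^\infty$ modulo constants.

Put $\tilde u_t=u_t+\ep\beta_t+\ep^2\beta'_t$, and expand $\tilde u_{t+\ep}-\tilde u_t-\ep\ell[\tilde u_t]$ in $\ep$. The terms of order $\ep^2$ and $\ep^3$ vanish if
\[
\partial_t\beta=\mathcal L_t\beta+E_1[u_t]-\tfrac12\partial_t^2u,\qquad\partial_t\beta'=\mathcal L_t\beta'+R',
\]
where $R'$ is a smooth periodic expression in derivatives of positive order of $u$ and $\beta$. Solve these equations in turn with zero initial data. Then $\cS[\tilde u_t]=\tilde u_{t+\ep}+O(\ep^4)$ uniformly in $t$, so $\|u_k^\ep-\tilde u_{k\ep}\|_\infty\le Ck\ep^4$. For $k\le k_0:=\lceil\ep^{-2}\rceil$ this gives
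\[
\ell_k^\ep=(\tilde u_{(k+1)\ep}-\tilde u_{k\ep})/\ep+O(\ep)=\ell_{k\ep}+O(\ep).
\]
In particular $\|\ell^\ep_{k_0}\|_\infty\le C\ep$. Since $\cS$ is $1$-Lipschitz, $\|\ell_k^\ep\|_\infty$ is nonincreasing in $k$. So both $\ell_k^\ep$ and $\ell_{k\ep}$ are $O(\ep)$ for $k\ge k_0$. This proves the uniform bound. For $\W_2$, argue as at the end of Step (c) with the flux $J=\nabla(-\Delta)^{-1}(\rho_k^\ep-\rho_{k\ep})$.
\end{proof}

\section{Diffusion limit of the Sinkhorn Markov chain}\label{sec:chain}

The \emph{Sinkhorn Markov chain} of \cite{DKPS} starts from $X_0\sim\rho_0^\ep$. It draws $Y_k\sim K_k^\ep(X_k,\cdot)$ and then $X_{k+1}\sim L^\ep_{k+1}(Y_k,\cdot)$. By \eqref{eq:loop}, $(X_k,Y_k)\sim\gamma_k^\ep$. The \emph{Sinkhorn diffusion} solves
\begin{equation}\label{eq:sde}
\begin{gathered}
dZ_t=b_t(Z_t)\,dt+\sqrt{2\Sigma_t(Z_t)}\,dB_t,\qquad Z_0\sim\rho_0,\\
b_t=-\Sigma_t\nabla\ell_t-(\nabla g)\circ\nabla u_t .
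\end{gathered}
\end{equation}
Under Assumption \ref{asn} its coefficients are bounded, continuous, and Lipschitz in $x$. Its martingale problem is therefore well posed.

\begin{thm}\label{thm:chain}
Let $X^\ep$ be the linear interpolation of $k\ep\mapsto X_k$, held constant after the last $k\ep\le T$. Under Assumption \ref{asn}, $X^\ep$ converges in law to $Z$ in $C([0,T];\R^d)$.
\end{thm}

\begin{proof}
Let $t=k\ep\le T-\ep$ and $\Delta_k=X_{k+1}-X_k$. Use the coordinates $p=\nabla u_t^*(Y_k)$, $z=X_k-p$ and $z'=X_{k+1}-p$. Given $Y_k$, the variables $z$ and $z'$ are independent. By \eqref{eq:tilt}, their conditional densities are $\theta_k\pi_t$ and $(F/\bar F)\theta_k\pi_t$, where
\[
F(p,z)=e^{\ell_t(p)-\ell_k^\ep(p+z)},\qquad\bar F(p)=\int F\theta_k\pi_t\,dz .
\]
Since $\ell_k^\ep=\ell_t+e_k$, we have $|\log F|\le C(1+|z|)$, $\bar F\ge c$, and
\begin{equation}\label{eq:F}
F=1-\ip{\nabla\ell_t(p)}{z}+O\big((|z|^2+|e_k(p+z)|)e^{C|z|}\big).
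\end{equation}
Define
\[
\sigma(p)^2=\ep+\int(\theta_k-1)^2\pi_t\,dz,\qquad\tau(p)^2=\int e_k(p+z)^2\pi_t\,dz .
\]
Both are bounded. By \eqref{eq:key}, $\E\sigma^2\le C\ep$ and $\E\tau^2\le C\|e_k\|^2_{L^2(\rho_t)}\le C\ep$.

\emph{Step (a): the drift.} By \eqref{eq:ibp}, we have the exact identity
\[
\E[\Delta_k\mid X_k]=\E\big[(\nabla v^\ep_{k+1}-\nabla v_k^\ep-\ep\nabla g)(Y_k)\mid X_k\big].
\]
Also by \eqref{eq:ibp}, $\nabla v^\ep_{k+1}-\nabla v_k^\ep=\operatorname{Cov}(F,z)/\bar F$, with the covariance taken under $\theta_k\pi_t(p,\cdot)$. Lemma \ref{lem:laplace}(ii), \eqref{eq:F} and the Cauchy--Schwarz inequality give
\begin{gather*}
\operatorname{Cov}(z)=\ep\Sigma_t(p)+O(\ep\sigma),\qquad\bar F=1+O(\sqrt\ep+\tau),\\
\operatorname{Cov}(F,z)=-\operatorname{Cov}(z)\nabla\ell_t(p)+O(\ep^{3/2}+\sqrt\ep\,\tau).
\end{gather*}
So the variable in the conditional expectation equals $\ep b_t(p)+O(\ep\sigma+\sqrt\ep\,\tau)$. Moreover $b_t$ is Lipschitz and $\E|p-X_k|\le C\sqrt\ep$. By \eqref{eq:key} and Cauchy--Schwarz in $k$,
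\begin{equation}\label{eq:drift}
\sum_k\E\big|\E[\Delta_k\mid X_k]-\ep b_{k\ep}(X_k)\big|\le C\sum_k\big(\ep^{3/2}+\sqrt\ep\,\|e_k\|_{L^2(\rho_{k\ep})}\big)\le C\sqrt\ep .
\end{equation}

\emph{Step (b): the covariance.} Let $Q$ be the law $\rho_t(p)\pi_t(p,z)\pi_t(p,z')$. The true law of $(p,z,z')$ has density
\[
\Theta=\theta_k(p,z)\,\theta_k(p,z')\,F(p,z')/\bar F(p)
\]
with respect to $Q$. The bounds above give $\Theta\le Ce^{C|z'|}$ and $\|\Theta-1\|_{L^2(Q)}\le C\sqrt\ep$. The first of these implies
\begin{equation}\label{eq:four}
\E|\Delta_k|^4\le C\ep^2 .
\end{equation}
Put $\Xi=(z'-z)(z'-z)^\top-2\ep\Sigma_t(X_k)$, so that $\|\Xi\|_{L^2(Q)}\le C\ep$. Integrate out $z'$ with Lemma \ref{lem:laplace}(ii), and then $z$ with Lemma \ref{lem:laplace}(iii) at $s=1$. This gives $\E_Q[\Xi\mid X_k]=O(\ep^{3/2})$. For every function $h$ with $|h|\le1$,
\[
|\E[h(X_k)\Xi]|\le|\E_Q[h(X_k)\Xi]|+\|\Xi\|_{L^2(Q)}\|\Theta-1\|_{L^2(Q)}\le C\ep^{3/2}.
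\]
Taking the supremum over $h$ entry by entry, we get
\begin{equation}\label{eq:cov}
\sum_k\E\big|\E[\Delta_k\Delta_k^\top\mid X_k]-2\ep\Sigma_{k\ep}(X_k)\big|\le C\sqrt\ep .
\end{equation}

\emph{Step (c): passage to the limit.} By \eqref{eq:drift},
\[
X_n=X_0+\ep\sum_{k<n}b_{k\ep}(X_k)+M_n+r_n,
\]
where $M$ is a martingale and $\E\max_n|r_n|\le C\sqrt\ep$. By \eqref{eq:four} and Burkholder's inequality, $\E|M_n-M_j|^4\le C((n-j)\ep)^2$. Since $b$ is bounded and $\rho_0^\ep\to\rho_0$, the laws of $X^\ep$ are tight.

Let $\mathcal A_t=\operatorname{tr}(\Sigma_t\nabla^2)+\ip{b_t}{\nabla}$ and $\varphi\in C_c^3(\R^d)$. By Taylor's formula and \eqref{eq:drift}--\eqref{eq:cov}, the sequence $\varphi(X_n)-\ep\sum_{k<n}\mathcal A_{k\ep}\varphi(X_k)$ is a martingale up to an error that is $O(\sqrt\ep)$ in $L^1$. Thus every limit point solves the martingale problem of \eqref{eq:sde}.
\end{proof}

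The diffusion limit also shows that Theorem \ref{thm:rate} is optimal.

\begin{prop}\label{prop:sharp}
Let $f=g$ be nonconstant with bounded derivatives of orders one to four, for example $f=\sqrt{1+|x|^2}+\mathrm{const}$ on $\R^d$. Let $u_0=|x|^2/2$. Then Assumption \ref{asn} holds, and for every $t>0$,
\[
\liminf_{\ep\to0}\ep^{-1}\W_1(\rho^\ep_{\lfloor t/\ep\rfloor},\rho_t)>0 .
\]
\end{prop}

\begin{proof}
Here $u_t=u_0$ and $\rho_t=\mu$, and $Z$ is the stationary Langevin diffusion with generator $\mathcal A=\Delta-\ip{\nabla f}{\nabla}$. Put $h=\frac12(\Delta f-|\nabla f|^2)=-\Delta\mu/(2\mu)$. This function is bounded and Lipschitz. It is not zero, since positive harmonic functions are constant. Taylor's formula gives $N_{\ep I}*\mu=\mu(1-\ep h+O(\ep^2))$, and hence
\[
r:=\frac{\rho_0^\ep}{\mu}=N_{\ep I}*\frac{\mu}{N_{\ep I}*\mu}=1+\ep h+O(\ep^2).
\]
By \eqref{eq:loop}, every step of the chain preserves $\mu$. So for $k=\lfloor t/\ep\rfloor$, Theorem \ref{thm:chain} gives
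\[
\frac1\ep\int h\,d(\rho_k^\ep-\mu)=\E\Big[h(X_k)\,\frac{1-1/r(X_0)}{\ep}\Big]\longrightarrow\E[h(Z_t)h(Z_0)]=\int h\,e^{t\mathcal A}h\,d\mu .
\]
The limit is positive by the spectral theorem.
\end{proof}

Since $h$ is bounded, the total variation distance is also at least of order $\ep$. By Pinsker's inequality and Fatou's lemma, the entropy bound of Theorem \ref{thm:rate} is optimal as well.

\section{The Sinkhorn flow without regularity}\label{sec:general}

We now drop Assumption \ref{asn}, and $\mu,\nu$ need not have densities. For $u\in L^1(\mu)$, let $u^*(y)$ be the $\mu$-essential supremum of $\ip{\cdot}{y}-u$. Let $\phi$ denote the initial potential, and consider three hypotheses on the data.
\begin{enumerate}[(H1)]
\item \emph{Compact supports.} The measures $\mu,\nu$ have compact support, and $u_0^\ep=\phi$ is continuous.
\item \emph{Warm start.} We have $u_0^\ep\to\phi$ in $L^1(\mu)$ and $\sup_\ep\|\log(d\rho_0^\ep/d\mu)\|_{L^\infty(\mu)}<\infty$.
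\item \emph{Log-concavity.} We have $\mu=e^{-f}$, $\nu=e^{-g}$ and $u_0^\ep=\phi$, where $f,g,\phi$ are $C^2$ with Hessians between $\alpha I$ and $\beta I$ for some $\alpha,\beta>0$.
\end{enumerate}
The hypotheses of \cite{DKPS} include boundedness of $\partial_tu$. By Lemma \ref{lem:laplace}(i), they imply (H2).

\begin{thm}\label{thm:general}
Assume (H1), (H2) or (H3). There are functions $u_t\in L^1(\mu)$, $t\ge0$, and a countable set $\mathcal N\ni0$ such that the following hold for any integers $k=k(\ep)\ge1$ with $k\ep\to t$.
\begin{enumerate}[(i)]
\item $u_k^\ep\to u_t$ in $L^1(\mu)$.
\item If $t\notin\mathcal N$, then $\rho_k^\ep$ converges in total variation and in $\W_2$ to a measure $\rho_t$. Some coupling of $\rho_t$ and $\nu$ is concentrated on $\{x\in\partial u_t^*(y)\}$, and the PMA holds in the form
\[
\lim_{h\downarrow0}\exp\Big(\frac{u_{t+h}-u_t}{h}\Big)=\frac{d\rho_t}{d\mu}\quad\text{in }L^1(\mu).
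\]
\item If $\nu$ has a density, then $\rho_t=(\nabla u_t^*)_\#\nu$. Taking this as the definition of $\rho_t$ for every $t$, we have $\sup_{n\ge1}\W_2(\rho_n^\ep,\rho_{n\ep})\to0$.
\item Under (H3) there are $A,B>0$ such that $AI\preceq\nabla^2u_t\preceq BI$ in the sense of distributions for all $t\ge0$.
\end{enumerate}
\end{thm}

Exceptional times do occur: for finitely supported marginals, $\rho_t$ is piecewise constant \cite{Wan}.

The idea is to compare the algorithm with an implicit scheme whose step $\lambda$ does not depend on $\ep$. Each implicit step is a convex minimization problem, in which one can let $\ep\to0$ without regularity. This is the strategy of Crandall and Liggett \cite{CL} and Brezis and Pazy \cite{BP} for nonlinear semigroups. Convergence of the marginals needs a further argument, given in Step (c) below.

Define $\Phi_\ep(u)=\int\cV[u]\,d\nu$ and $\Phi(u)=\int u^*d\nu$. Note that $\cV[u](y)$ is the logarithm of the $L^{1/\ep}(\mu)$ norm of $e^{\ip{\cdot}{y}-u}$. It increases to $u^*(y)$ as $\ep\downarrow0$, and it is at least $\int(\ip xy-u)\,d\mu$. So $\Phi_\ep\uparrow\Phi$. Each $\Phi_\ep$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1(\mu)$. Therefore
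\begin{equation}\label{eq:lsc}
q^\ep\to q\text{ weakly in }L^1(\mu)\quad\Longrightarrow\quad\liminf\Phi_\ep(q^\ep)\ge\Phi(q).
\end{equation}
Jensen's inequality in \eqref{eq:tilt}, and the positivity of $\KL{\gamma[u]}{\mu\otimes\nu}$, give respectively
\begin{gather}
\Phi_\ep(q)\ge\Phi_\ep(u)-\int(q-u)\,d\rho[u],\label{eq:sub}\\
\Phi_\ep(u)+\int u\,d\rho[u]\le\int\ip xy\,d\gamma[u].\label{eq:gap}
\end{gather}
Let $H_k=\KL{\rho_k^\ep}{\mu}$. By \eqref{eq:loop} and the data processing inequality, we have the standard relations
\begin{equation}\label{eq:inter}
H_{k+1}\le\KL{\nu}{\eta_k^\ep}=\frac{\Phi_\ep(u_k^\ep)-\Phi_\ep(u^\ep_{k+1})}{\ep}\le H_k .
\end{equation}

We need three lemmas. For a weight $\omega\ge1$, write $\|h\|_\omega=\|h/\omega\|_{L^\infty(\mu)}$.

\begin{lmm}\label{lem:tame}
Assume (H2) or (H3). There are constants $M,\Lambda$ and functions $\omega,m\ge1$ with $\int(\omega+|x|^2)m\,d\mu<\infty$, such that $u_0^\ep\to\phi$ in $L^1(m\mu)$ and the following holds. For $\ep\le1$ and $\lambda<1/\Lambda$, the scheme
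\[
w_0^\ep=u_0^\ep,\qquad w_j^\ep=w_{j-1}^\ep+\lambda\ell[w_j^\ep]
\]
has a solution, and all $q,q'$ among the $u_k^\ep$ and $w_j^\ep$ satisfy
\[
|\ell[q]|\le M\omega,\qquad e^{\ell[q]}\le m,\qquad\|\cS[q]-\cS[q']\|_\omega\le(1+\Lambda\ep)\|q-q'\|_\omega .
\]
Under (H3), their Hessians lie between $AI$ and $BI$, with $A,B>0$ depending only on $\alpha,\beta$.
\end{lmm}

\begin{lmm}\label{lem:minty}
Let $\omega,m\geq1$ satisfy $\int(\omega+|x|^2)m\,d\mu<\infty$, and fix $\lambda>0$. Suppose that $w^\ep=p^\ep+\lambda\ell[w^\ep]$, where $p^\ep\to p$ in $L^1(m\mu)$, $|\ell[w^\ep]|\le M\omega$ and $e^{\ell[w^\ep]}\le m$. Then $w^\ep$ converges in $L^1(m\mu)$ to the unique minimizer on that space of
\[
q\mapsto\Phi(q)+\lambda\int e^{(q-p)/\lambda}d\mu .
\]
\end{lmm}

\begin{lmm}\label{lem:compact}
Assume (H1). For every $\delta>0$ there are initial potentials $q^\ep$ satisfying (H2), with some limit in place of $\phi$, such that $\|\cS[q^\ep]-\cS[\phi]\|_{L^\infty(\mu)}\le\delta$ for all $\ep$.
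\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Step (a): the potentials.} Assume first (H2) or (H3). The implicit step can be written as
\begin{equation}\label{eq:fix}
w_j^\ep=\frac{\ep w^\ep_{j-1}+\lambda\cS[w_j^\ep]}{\ep+\lambda}.
\end{equation}
So the numbers $d_{k,j}=(1+\Lambda\ep)^{-k}\|u_k^\ep-w_j^\ep\|_\omega$ satisfy
\[
d_{k,j}\le\frac{\ep d_{k,j-1}+\lambda d_{k-1,j}}{\ep+\lambda},\qquad d_{k,0}\le Mk\ep,\qquad d_{0,j}\le Mj\lambda .
\]
The expression $(k\ep-j\lambda)^2+k\ep^2+j\lambda^2$ satisfies this recursion with equality. Induction and concavity of the square root give Kobayashi's inequality \cite{Kob}:
\[
d_{k,j}\le M\sqrt{(k\ep-j\lambda)^2+k\ep^2+j\lambda^2}.
\]
By Lemma \ref{lem:minty} and induction, each $w_j^\ep$ has a limit $w_j$ in $L^1(m\mu)$. If $k\ep\to t$, it follows that
\[
\limsup_{\ep\to0}\|u_k^\ep-w_{\lfloor t/\lambda\rfloor}\|_{L^1(m\mu)}\le Ce^{\Lambda t}\sqrt{\lambda^2+t\lambda}.
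\]
Thus $u_k^\ep$ converges in $L^1(m\mu)$, and its limit is
\begin{equation}\label{eq:mild}
u_t=\lim_{\lambda\to0}w_{\lfloor t/\lambda\rfloor}.
\end{equation}
Part (iv) follows from the last assertion of Lemma \ref{lem:tame}.

Under (H1), Lemma \ref{lem:compact} shows that for $k\ge1$ the iterates stay within $\delta$ of iterates satisfying (H2). So they too are Cauchy in $L^1(\mu)$. They are equi-Lipschitz, so they converge uniformly on the support of $\mu$. This proves (i).

\emph{Step (b): limit points of the couplings.} Each $\rho_k^\ep$ is either supported in a fixed compact set or dominated by $m\mu$. Hence $|x|^2$ is uniformly integrable, and $\int|u_k^\ep-u_t|\,d\rho_k^\ep\to0$.

Pass to a subsequence along which $\gamma_k^\ep\to\gamma$ weakly, and let $\rho$ be the first marginal of $\gamma$. Then $\int u_t\,d\rho_k^\ep\to\int u_t\,d\rho$, by continuity of $u_t$ under (H1) and by domination otherwise. From \eqref{eq:lsc} and \eqref{eq:gap},
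\begin{equation}\label{eq:contact}
\int u_t^*\,d\nu+\int u_t\,d\rho\le\int\ip xy\,d\gamma .
\end{equation}
In particular $\Phi(u_t)<\infty$. By \eqref{eq:lsc}, and \eqref{eq:sub} with $q=u_t$,
\begin{equation}\label{eq:energy}
\Phi_\ep(u_k^\ep)\to\Phi(u_t).
\end{equation}

For $\rho$-a.e.\ $x$ we have $u_t(x)+u_t^*(y')\ge\ip x{y'}$ for all $y'$. Under (H1) this follows from continuity. Otherwise $\rho\ll\mu$, and it suffices to test a countable dense subset of the epigraph of $u_t^*$. So \eqref{eq:contact} forces $u_t(x)+u_t^*(y)=\ip xy$, and hence $x\in\partial u_t^*(y)$, for $\gamma$-a.e.\ $(x,y)$.

\emph{Step (c): the marginals.} By \eqref{eq:inter}, the sequence $k\mapsto\Phi_\ep(u_k^\ep)$ is convex. By \eqref{eq:energy}, so is the function $\Psi(t)=\Phi(u_t)$. Let $\mathcal N$ consist of $0$ and the points where $\Psi$ is not differentiable. Slopes of convex functions converge to subgradients of the limit. So \eqref{eq:inter} shows that, when $k\ep\to t>0$, all limit points of $-H_k$ lie in $[\Psi'_-(t),\Psi'_+(t)]$.

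Fix $t\notin\mathcal N$ and $h>0$. Put $n=\lfloor h/\ep\rfloor$, $r^\ep=d\rho_k^\ep/d\mu$, and
\[
\psi^\ep=\frac{u^\ep_{k+n}-u_k^\ep}{n\ep}=\frac1n\sum_{j=k}^{k+n-1}\ell_j^\ep .
\]
Jensen's inequality gives $\int e^{\psi^\ep}d\mu\le1$. By \eqref{eq:sub} and \eqref{eq:inter},
\[
\int\psi^\ep\,d\rho_k^\ep\ge\frac{\Phi_\ep(u_k^\ep)-\Phi_\ep(u^\ep_{k+n})}{n\ep}\ge H_{k+n}.
\]
The elementary inequality $(\sqrt a-\sqrt b)^2\le a\log(a/b)-a+b$ now gives
\[
\int\big(\sqrt{r^\ep}-e^{\psi^\ep/2}\big)^2d\mu\le H_k-H_{k+n}.
\]
By Step (a), $\psi^\ep\to\psi_h:=(u_{t+h}-u_t)/h$. The convergence is uniform under (H1). Otherwise it holds in $L^1(\mu)$, and $e^{\psi^\ep}\le m$. In both cases $e^{\psi^\ep/2}\to e^{\psi_h/2}$ in $L^2(\mu)$. Hence
\[
\limsup_{\ep\to0}\big\|\sqrt{r^\ep}-e^{\psi_h/2}\big\|^2_{L^2(\mu)}\le\Psi'_+(t+h)-\Psi'(t).
\]
The right side tends to zero as $h\downarrow0$. Therefore $\sqrt{r^\ep}$ is Cauchy in $L^2(\mu)$, and $e^{\psi_h/2}$ converges to the same limit as $h\downarrow0$. Together with Step (b), this proves (ii).

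\emph{Step (d): uniformity in time.} Suppose that $\nu$ has a density. Then $u_t^*$ is differentiable $\nu$-a.e., and Step (b) identifies every limit point $\rho$ as $(\nabla u_t^*)_\#\nu$. So $\W_2(\rho_k^\ep,\rho_t)\to0$ whenever $k\ep\to t$, for every $t\ge0$. It follows that $\rho_t$ is continuous in $t$ and that the convergence is uniform on bounded time intervals.

For large times, note that $\int u_k^\ep\,d\mu$ is nonincreasing in $k$, since $\int\ell_k^\ep\,d\mu\le0$. Thus $\Phi_\ep(u_k^\ep)\ge-C-\int u_1^\ep\,d\mu\ge-C$. Summing \eqref{eq:inter} gives $H_k\le C/((k-1)\ep)$. By Pinsker's inequality and uniform integrability of $|x|^2$, the distance $\W_2(\rho_k^\ep,\mu)$ is uniformly small for large $k\ep$. The same then holds for $\W_2(\rho_t,\mu)$ with $t$ large. This proves (iii).
\end{proof}

\begin{remark}
Under (H2) or (H3), formula \eqref{eq:mild} and Lemma \ref{lem:minty} describe the flow as the limit of a proximal scheme that involves only $\mu$, $\nu$ and $\phi$. Under (H1), the proofs of (i) and (ii) use only uniform continuity of $\ip xy$. They apply to any continuous cost on compact metric spaces, with the contact set of $u_t$ and $u_t^*$ in place of $\{x\in\partial u_t^*(y)\}$.
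\end{remark}

\section{Proof of technical results}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
Let $\varphi$ be uniformly convex with bounded derivatives of orders two to four. Let $F$ have bounded first and second derivatives. Fix $p$, put $y=\nabla\varphi(p)$, and define
\[
\vartheta(s)=-\int_0^1(1-r)\nabla^2\varphi(p+rs\zeta)[\zeta,\zeta]\,dr-F(p+s\zeta)+F(p).
\]
For $x=p+\sqrt\ep\,\zeta$ we have
\[
\vartheta(\sqrt\ep)=\frac{\ip xy-\varphi(x)-\varphi^*(y)}{\ep}-F(x)+F(p).
\]
For $0\le s\le1$,
\[
-C(1+|\zeta|^2)\le\vartheta\le C-c|\zeta|^2,\qquad|\vartheta'|+|\vartheta''|\le C(1+|\zeta|^4).
\]
Taylor's formula in $s$ therefore gives
\begin{equation}\label{eq:taylor}
e^{\vartheta(\sqrt\ep)}=e^{-\nabla^2\varphi(p)[\zeta,\zeta]/2}\big(1+\sqrt\ep\,\vartheta'(0)\big)+O(\ep e^{-c|\zeta|^2}).
\end{equation}
Since $\vartheta'(0)$ is odd in $\zeta$, integration yields
\begin{multline}\label{eq:lap}
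\ep\log\int e^{(\ip xy-\varphi(x))/\ep-F(x)}dx\\
=\varphi^*(y)+\ep\Big(\frac d2\log(2\pi\ep)-F(p)-\frac12\log\det\nabla^2\varphi(p)\Big)+O(\ep^2).
\end{multline}

Take $(\varphi,F)=(u_t,f)$. Then \eqref{eq:taylor} and the lower bound on $\vartheta$ give (ii), and \eqref{eq:lap} gives an expansion of $\cV[u_t]$. Insert this expansion into $\cU$, and apply \eqref{eq:lap} again with
\[
\varphi=u_t^*,\qquad F=g-\big(f+\tfrac12\log\det\nabla^2u_t\big)\circ\nabla u_t^* .
\]
These functions have the required bounds by Assumption \ref{asn}. The result is $\cS[u_t]=u_t+\ep\ell_t+O(\ep^2)$. Since $\ell_t$ is Lipschitz in $t$, (i) follows.

For (iii), use (ii) together with the Lipschitz bounds on $\log\rho_t$ and $\Sigma_t$, which give
\begin{gather*}
\rho_t(x-sz)=\rho_t(x)\big(1+O(|z|e^{C|z|})\big),\\
N_{\ep\Sigma_t(x-sz)}(z)=N_{\ep\Sigma_t(x)}(z)+O\big(|z|(1+|z|^2/\ep)G(z)\big).
\end{gather*}
Both error terms contribute $O(\sqrt\ep\,G)$ after decreasing $c$.
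\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:time}]
Let $\chi(s)=e^{-s}-1+s\ge0$. Minimizing explicitly over $r$, one checks that
\[
\cH_t(a)=\int\min_{r\in\R}\int\chi\big(a(p+z)-r\big)\,q_t(p,z)\,dz\,dp .
\]
Let $\bar a(p)$ be the minimizer at time $t$. It satisfies $|\bar a|\le M$, and $\chi(s)$ is comparable to $s^2$ on $[-2M,2M]$.

Since $\nabla^2u_t$ is Lipschitz in $t$, the exponents in \eqref{eq:pi} at times $t$ and $t+\ep$ differ by at most $C|z|^2$. By Jensen's inequality for the normalizing constant, $\pi_{t+\ep}\le(1+C\ep)e^{C|z|^2}\pi_t$. Also $\rho_{t+\ep}\le(1+C\ep)\rho_t$ and $\pi_t\le CG$. Hence
\[
q_{t+\ep}(p,z)\le(1+C\ep)\,q_t(p,z)+C\ep\,\rho_t(p)G(z).
\]
Write $\mathsf T_za=a(\cdot+z)$, and let $\|\cdot\|$ be the norm of $L^2(\rho_t)$. Using $\bar a$ as a competitor at time $t+\ep$, we get
\begin{equation}\label{eq:long}
\cH_{t+\ep}(a)\le(1+C\ep)\cH_t(a)+C\ep\int\|\mathsf T_za-\bar a\|^2G(z)\,dz .
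\end{equation}

It remains to bound the last integral by $C\cH_t(a)$. We do so by breaking long jumps into short ones. By the lower bound in Lemma \ref{lem:laplace}(ii),
\[
E^2:=\ep^{-d/2}\int_{|z|\le2\sqrt\ep}\|\mathsf T_za-\bar a\|^2dz\le C\cH_t(a).
\]
Since $\log\rho_t$ is Lipschitz, $\mathsf T_z$ has operator norm at most $e^{C|z|}$. For $|h|,|z|\le\sqrt\ep$ it follows that
\[
\|\mathsf T_ha-a\|\le C\|\mathsf T_{z+h}a-\mathsf T_za\|\le C\|\mathsf T_{z+h}a-\bar a\|+C\|\mathsf T_za-\bar a\| .
\]
Averaging over $z$ gives $\|\mathsf T_ha-a\|\le CE$. Averaging $\|a-\bar a\|\le\|\mathsf T_za-a\|+\|\mathsf T_za-\bar a\|$ then gives $\|a-\bar a\|\le CE$. Now split an arbitrary $z$ into $\lceil|z|/\sqrt\ep\rceil$ equal steps. This yields
\[
\|\mathsf T_za-\bar a\|\le C(1+|z|/\sqrt\ep)\,e^{C|z|}E .
\]
So the integral in \eqref{eq:long} is at most $CE^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
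Under (H2), let $M$ bound $|\ell[u_0^\ep]|$, and take $\omega=1$, $m=e^M$ and $\Lambda=1$. Since $\cS$ is $1$-Lipschitz, $\|\ell[\cS[q]]\|_\infty\le\|\ell[q]\|_\infty$. If $\ell[w]$ is bounded, then
\begin{equation}\label{eq:map}
q\mapsto\frac{\ep w+\lambda\cS[q]}{\ep+\lambda}
\end{equation}
is a strict contraction of $w+L^\infty(\mu)$. Its fixed point satisfies
\[
\|q-w\|_\infty\le\frac{\lambda}{\ep+\lambda}\big(\|q-w\|_\infty+\ep\|\ell[w]\|_\infty\big),
\]
that is, $\|\ell[q]\|_\infty\le\|\ell[w]\|_\infty$. This proves the lemma under (H2).

Under (H3), take $\omega=1+|x|^2$. Choose $0<A\le\alpha$ and $B\ge\beta$ with $\beta A(A+\alpha)\le\alpha$ and $\alpha B^2\ge\beta$. Let $\mathcal C$ be the set of functions $q$ such that $AI\preceq\nabla^2q\preceq BI$ in the sense of distributions and
\[
\int q\,d\mu+\Phi_\ep(q)\le\int\phi\,d\mu+\Phi(\phi).
\]
This set is convex, is closed for $\|\cdot\|_\omega$, and contains $\phi$.

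\emph{Invariance.} We follow \cite{CP}; see also \cite{CCGT}. By the Cram\'er--Rao and Brascamp--Lieb inequalities, a density $e^{-W}$ with $aI\preceq\nabla^2W\preceq bI$ has covariance between $I/b$ and $I/a$. Now $\ep\nabla^2\cV[q]$ is the covariance of $L[q]$, so
\[
(B+\ep\beta)^{-1}I\preceq\nabla^2\cV[q]\preceq(A+\ep\alpha)^{-1}I .
\]
The same argument for $\cU$, with our choice of $A$ and $B$, gives $AI\preceq\nabla^2\cS[q]\preceq BI$. Neither $\int q\,d\mu$ nor $\Phi_\ep(q)$ increases under $\cS$, by Jensen's inequality and \eqref{eq:inter}. Hence $\cS(\mathcal C)\subset\mathcal C$.

\emph{Bounds on $\ell$.} Let $q\in\mathcal C$, normalized by $q(0)=0$, and put $\zeta=\nabla q(0)$. Then $\ip\zeta x\le q(x)\le\ip\zeta x+B|x|^2/2$. So $\int q\,d\mu\ge-C|\zeta|$, and a Gaussian integral gives $\cV[q](y)\ge c|y-\zeta|^2-C$. The definition of $\mathcal C$ now forces $|\zeta|\le C$.

The density $L[q](y,\cdot)$ lies between constant multiples of two Gaussian densities with variances of order $\ep$, centered at $(\nabla q+\ep\nabla f)^{-1}(y)$. This map of $y$ is uniformly bi-Lipschitz and bounded at the origin. Integrating against $\nu$, we obtain
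\[
ce^{-C|x|^2}\le\rho[q](x)\le Ce^{-c|x|^2}.
\]
Hence $|\ell[q]|\le M\omega$, and $e^{\ell[q]}\le m:=\max(1,Ce^{f-c|x|^2})$.

\emph{Lipschitz bound.} Let $q\in\mathcal C$, $Y\sim K[q](x,\cdot)$ and $X'\sim L[q](Y,\cdot)$. By the Hessian bounds, $Y$ and $X'$ have variance $O(\ep)$, and $\E Y=\nabla\cS[q](x)=O(1+|x|)$. By \eqref{eq:ibp},
\[
\E X'-x=-\ep\,\E\nabla g(Y)=O(\ep(1+|x|)).
\]
Therefore $K[q]L[q]\omega\le(1+\Lambda\ep)\omega$ for some $\Lambda$. The derivative of $\cS$ at $q$ is $K[q]L[q]$. Integrating it along segments in $\mathcal C$ gives the Lipschitz bound.

Finally, for $w\in\mathcal C$ and $\lambda\Lambda<1$, the map \eqref{eq:map} is a strict contraction of $\mathcal C$. So the implicit scheme has a solution in $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minty}]
We use Minty's monotonicity argument. Write $l^\ep=\ell[w^\ep]$. Along a subsequence, $l^\ep/\omega$ converges weak-$*$ in $L^\infty(\mu)$ to some $l/\omega$, and $e^l\le m$. Then $w^\ep\to w:=p+\lambda l$ weakly in $L^1(m\mu)$. By \eqref{eq:lsc} and \eqref{eq:gap}, $\Phi(w)\le\liminf\Phi_\ep(w^\ep)<\infty$. Taking $q=w$ in \eqref{eq:sub} gives
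\[
\limsup\int(w^\ep-w)e^{l^\ep}d\mu\le\limsup\big(\Phi(w)-\Phi_\ep(w^\ep)\big)\le0 .
\]
Both $\int(p^\ep-p)e^{l^\ep}d\mu$ and $\int(l^\ep-l)e^l\,d\mu$ tend to zero. Hence
\[
\limsup\int(l^\ep-l)(e^{l^\ep}-e^l)\,d\mu\le0 .
\]
The integrand is at least $e^{-M\omega}(l^\ep-l)^2$. So $l^\ep\to l$ in measure and, by domination, in $L^1(m\mu)$.

Passing to the limit in \eqref{eq:sub}, we get $\Phi(q)\ge\Phi(w)-\int(q-w)e^l\,d\mu$ for all $q\in L^1(m\mu)$. Moreover $\lambda e^{(q-p)/\lambda}\ge\lambda e^l+(q-w)e^l$, with equality only where $q=w$. Adding these inequalities shows that $w$ is the unique minimizer. In particular it does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
All functions are restricted to the supports, which lie in a ball of radius $R$. The ranges of $\cU$ and $\cV$ consist of $R$-Lipschitz functions. Fix $\lambda>0$, and let $q=q^\ep$ be the continuous fixed point of \eqref{eq:map} with $w=\phi$. Then
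\[
q-\phi=\lambda\ell[q]=\frac{\lambda}{\ep+\lambda}(\cS[q]-\phi),\qquad\int e^{(q-\phi)/\lambda}d\mu=1 .
\]
By the first identity, $q-\phi$ has a modulus of continuity independent of $\ep$ and $\lambda$. By the second, it is neither everywhere positive nor everywhere negative. So $|\ell[q]|\le C/\lambda$. Lemma \ref{lem:minty} shows that $q^\ep$ converges in $L^1(\mu)$, and (H2) holds.

Balls of a given radius centered in a compact support have mass bounded below. With the modulus of continuity, the second identity therefore gives $q\le\phi+s_\lambda$, where $s_\lambda\to0$ as $\lambda\to0$ and $s_\lambda$ does not depend on $\ep$. Hence
\[
h:=\cV[q]-\cV[\phi]+s_\lambda\ge0 .
\]
By \eqref{eq:sub}, $\Phi_\ep(\phi)-\Phi_\ep(q)\ge\lambda\KL{\rho[q]}{\mu}\ge0$, so $\int h\,d\nu\le s_\lambda$. Since $h$ is $2R$-Lipschitz, it tends to zero uniformly on the support of $\nu$ as $\lambda\to0$, uniformly in $\ep$. As $\cU$ is $1$-Lipschitz, a small $\lambda$ gives $\|\cS[q]-\cS[\phi]\|_\infty\le\delta$.
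\end{proof}

\end{document}
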